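\documentclass{article}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}

\newtheorem{Th}{Theorem}
\newtheorem{LE}{Lemma}
\newtheorem{Nb}{Note}
\newtheorem{Def}{Definition}

\newcommand{\R}{{\bf R}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\CC}{{\bf CCones}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\real}{\mathsf{real}}
\newcommand{\pf}{\noindent{\bf Proof} }
\newcommand{\eop}{$\Box$\smallskip}

\begin{document}
\title{Linear logic in normed cones: continuous probability and full abstraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slavnov \cite{Slavnov} showed that dual pairs of complete normed cones give a coordinate-free model of full propositional linear logic, which contains probabilistic coherence spaces. His starting point was the cone semantics of PPCF, a higher-order language with recursion and continuous distributions \cite{EPT}. Probabilistic coherence spaces are fully abstract for the discrete version of this language. Finding an extension with the same property in the continuous case has been an open problem.

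We equip dual pairs of cones with families of probes, defined by orthogonality with respect to a set of \emph{poles}. Each set of poles gives a model of classical linear logic with nondegenerate additives and free, analytic exponentials. The empty set gives Slavnov's category, and every other set gives an adequate model of PPCF. The set of all poles gives a fully abstract one.

Some such addition is needed. We prove that measurable cones are not fully abstract for PPCF, and neither are integrable cones with either of their two exponentials.
\end{abstract}

\section{Introduction}
Probabilistic coherence spaces (PCS) combine two properties. They model the whole of classical linear logic \cite{DE}. They are also \emph{fully abstract} for PCF with discrete random choice: two programs have equal denotations exactly when no context distinguishes them \cite{EPTfa}. However, each PCS comes with a countable basis, and this leaves no room for a data type of real numbers.

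The usual remedy is to replace sequence spaces with abstract normed cones. Ehrhard, Pagani and Tasson \cite{EPT} obtained in this way an adequate model of PPCF, the extension of PCF with real numbers and sampling. Slavnov \cite{Slavnov} proved that the first property of PCS survives the loss of bases. His \emph{coherent cones} are dual pairs of complete normed cones, and they model all propositional connectives. They carry no measurability structure, and PPCF is not interpreted in them.

The theory has grown since then. Ehrhard \cite{Ehrhard} organized single cones into a model of intuitionistic linear logic. Geoffroy \cite{Geoffroy} combined involutive negation with integration, using dual pairs of quasi-Borel spaces. Ehrhard and Geoffroy \cite{EG} introduced \emph{integrable cones}, with a stable and an analytic exponential. Geoffroy, Tasson and Walch \cite{GTW} recently proved that integrable cones form a Lafont category. The second property of PCS has not followed. Crubill\'e \cite{Crubille} describes full abstraction as the long-term aim of these extensions, and records it as open.

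In this work we strengthen Slavnov's theorem so that both properties hold together. Objects remain dual pairs of cones, morphisms remain adjointable contractions, and programs denote power series. We add \emph{probes}, which are distinguished parametrized families of elements. The pairing of a probe of $A$ with a probe of $A^*$ is a scalar function of the parameters, and it must belong to a prescribed class, called a \emph{pole}. For instance, the pole of Borel functions expresses measurability. Another pole expresses that a certain real number cannot be leaked.

For a set $\Pi$ of poles we get a category $\CC_\Pi$, and $\CC_\emptyset$ is the category of \cite{Slavnov}. The results are as follows.
\begin{itemize}
\item Every $\CC_\Pi$ is a model of full propositional linear logic, with nondegenerate additives and free exponentials (Theorem \ref{model}). It contains PCS as a full subcategory, with the same intuitionistic function spaces (Note \ref{pcs}).
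\item If $\Pi\neq\emptyset$, it is an adequate model of PPCF (Theorem \ref{adequacy}).
\item If $\Pi$ consists of all poles, up to a bound on cardinality, it is \emph{fully abstract} for PPCF at all types (Theorem \ref{fa}). This is the main result. It holds for any set of primitive Borel functions that includes comparison.
\item There are two observationally equivalent terms that are distinguished by the model of \cite{EPT} and by both models of \cite{EG}. They are also distinguished by every $\CC_\Pi$ with $\Pi\ne\emptyset$ in which ${\bf 1}\cong\bot$ (Theorem \ref{failure}).
\end{itemize}

The main ingredients have known origins. Poles come from phase semantics \cite{Girard} and its categorical version \cite{HS}. Asking morphisms to preserve \emph{all} relations of a suitable kind, so that definability turns out to be one of them, is the method of O'Hearn and Riecke \cite{OR}, which builds on \cite{JT}. Kammar, Katsumata and Saville \cite{KKS} extended it to effectful calculi, including probabilistic ones over quasi-Borel spaces. That is the closest earlier full abstraction result, but it concerns a calculus without recursion and does not give a model of linear logic.

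For PCF, recursion is handled in \cite{OR} by approximating with finite elements. Our cones have no such approximations. We show instead that definable elements span a weakly dense subspace, and that this suffices because all maps are analytic. The use of analyticity to separate programs goes back to \cite{EPTfa}.

The fully abstract model has two limitations. Like that of \cite{OR}, it involves no terms and no quotient, but it is not effective. Also, its units ${\bf 1}$ and $\bot$ differ, as they must by the last result above, so the embedding of PCS does not preserve linear negation.

\subsection{Plan of the paper}
Section 2 introduces poles and probes. Section 3 contains a completion theorem, from which we get the multiplicative structure, and also treats the additives. Exponentials are the subject of Section 4, and examples are collected in Section 5. In Section 6 we interpret PPCF, and in Section 7 we prove full abstraction. Section 8 gives the counterexample for earlier models.

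\subsection{Notation and background}
We follow \cite{Mellies} for categorical semantics of linear logic. Duality is written $(.)^*$, the tensor unit is ${\bf 1}$, and $\bot={\bf 1}^*$. Products and coproducts are written $\times$ and $\oplus$.

``Linear'' means $\R_+$-linear, and ``increasing'' means non-decreasing. Measures are finite nonnegative Borel measures. In an argument list, $x^n$ stands for $n$ copies of $x$. We take definitions and examples from \cite{Slavnov}, but all categorical structure is constructed here.

\section{Adding probes}
\subsection{Coherent cones}
A \emph{cone} is a cancellative $\R_+$-module in which $x+y=0$ implies $x=0$. We write $x\le y$ if $y=x+z$ for some $z$. A \emph{norm} on a cone is a homogeneous, subadditive, monotone function that vanishes only at $0$. The closed unit ball of $A$ is denoted $\Ba A$.

\begin{Def}[\cite{Slavnov}]
A coherent cone is a pair of normed cones $A$, $A^*$ with a bilinear pairing $A^*\times A\to\R_+$ such that the following conditions hold, and also hold with $A$ and $A^*$ exchanged:
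\begin{enumerate}[(i)]
\item $x\le y$ iff $\langle\phi,x\rangle\le\langle\phi,y\rangle$ for all $\phi\in A^*$;
\item $\|x\|=\sup_{\phi\in\Ba A^*}\langle\phi,x\rangle$;
\item each bounded increasing sequence $(x_n)$ in $A$ has a weak limit $x\in A$, that is, $\langle\phi,x_n\rangle\to\langle\phi,x\rangle$ for all $\phi\in A^*$.
\end{enumerate}
\end{Def}

Limits, series and integrals in coherent cones are always weak. By (iii), to identify the limit of a bounded increasing sequence it is enough to use a separating set of functionals. We do this without comment.

A linear map $L:A\to B$ is \emph{adjointable} if $L^*\phi=\phi\circ L$ lies in $A^*$ for each $\phi\in B^*$. Such maps preserve limits and integrals.

Call a set of bounded nonnegative functions on a given set a \emph{Dynkin cone} if it contains $0$ and is closed under sums, nonnegative multiples, those differences that are nonnegative, and pointwise limits of uniformly bounded increasing sequences. Conditions (i)--(iii) say that $A$ is a Dynkin cone of functions on $\Ba A^*$, with the supremum norm.

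\subsection{Poles}
Fix a set $\mathcal F$ of Borel functions $\R^n\to\R$, of various arities, which contains the indicator function of the relation $\le$. A map $\R^m\to\R^n$, where $m,n\geq0$, is \emph{elementary} if its components are compositions of projections, constants and members of $\mathcal F$.

Consider a set of \emph{sorts}, each with a nonempty set of \emph{values}. One distinguished sort $\rho$ has the set of values $\R$. A \emph{context} $\Gamma$ is a finite list of sorts, and $|\Gamma|$ is the product of their sets of values.

\begin{Def}
A pole $\Omega$ consists of such a set of sorts and a Dynkin cone $\Omega(\Gamma)$ of functions on $|\Gamma|$ for each context $\Gamma$, subject to the following conditions.
\begin{enumerate}
\item[(P1)] $\Omega$ is invariant under permutations of contexts, and $\Omega(\emptyset)=\R_+$.
\item[(P2)] If $f\in\Omega(\Gamma,\rho^n)$ and $h:\R^m\to\R^n$ is elementary, then $f(s,h(r))$ belongs to $\Omega(\Gamma,\rho^m)$.
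\item[(P3)] If $f\in\Omega(\Gamma)$, then $f(s)1_{\{0\}}(r)$ belongs to $\Omega(\Gamma,\rho)$.
\item[(P4)] If $f\in\Omega(\Gamma,\rho^n)$, then each $f(s,.)$ is Borel. If $n=1$ and $\mu$ is a measure, then $\int f(s,r)\mu(dr)$ belongs to $\Omega(\Gamma)$.
\end{enumerate}
\end{Def}

The simplest example is the \emph{Borel pole}. Its only sort is $\rho$, and it consists of all bounded nonnegative Borel functions.

\begin{Nb}\label{borel}
$\Omega(\Gamma,\rho^n)$ is closed under multiplication by bounded nonnegative Borel functions on $\R^n$. In particular, $\Omega(\rho^n)$ is the cone of all such functions.
\end{Nb}
\pf By (P3) and (P2) we can multiply by the indicator of a half-space $\{r_i>a\}$, and hence by that of a finite intersection of such half-spaces. For fixed $f$, the sets $U$ with $1_Uf\in\Omega(\Gamma,\rho^n)$ form a Dynkin system, so they include all Borel sets. Now take linear combinations and increasing limits. For the last claim use (P4), and observe that $1\in\Omega(\rho^n)$ by (P1) and (P2). \eop

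\subsection{Cones with probes}
Let $A$ be a coherent cone and $\Omega$ a pole. A \emph{family} in $A$ is a context $\Gamma$ together with a norm-bounded map $\alpha:|\Gamma|\to A$. Elements of $A$ are families with the empty context.

Each occurrence of a family in a formula has its own variables. Thus, for $\beta:|\Delta|\to A^*$, the expression $\langle\beta,\alpha\rangle$ denotes a function on $|\Delta|\times|\Gamma|$. We say that $\alpha$ and $\beta$ are \emph{orthogonal} if this function lies in $\Omega(\Delta,\Gamma)$. Usually we just write $\langle\beta,\alpha\rangle\in\Omega$.

Now fix a set $\Pi$ of poles.

\begin{Def}
A $\Pi$-cone is a coherent cone $A$ equipped, for each $\Omega\in\Pi$, with a set of families in $A$ and a set of families in $A^*$, called $\Omega$-probes, such that:
\begin{enumerate}[(i)]
\item a family in either member of the pair is an $\Omega$-probe iff it is orthogonal to all $\Omega$-probes of the other member;
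\item all elements of $A$ and of $A^*$ are $\Omega$-probes;
\item in either member, the integral $\int\alpha(r)\mu(dr)$ exists for every measure $\mu$ and every \emph{path} $\alpha$. A path is a map on $\R$ that is an $\Omega$-probe in the context $\rho$ for all $\Omega\in\Pi$.
\end{enumerate}
\end{Def}

When $\Pi$ is empty, all clauses about paths and integrals, here and below, are to be omitted. A condition on probes in which the pole is not specified is imposed for each $\Omega\in\Pi$. By (i), the probes with a given context form a cone.

A multilinear map $f:A_1\times\dots\times A_n\to B$ between $\Pi$-cones is \emph{admissible} if it is bounded on the product of the unit balls, it is adjointable in each variable, and $f(\alpha_1,\dots,\alpha_n)$ is a probe whenever all $\alpha_i$ are. Admissible maps are closed under substitution. The adjoint of an admissible linear map is admissible and has the same norm.

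Let $\CC_\Pi$ be the category of $\Pi$-cones and admissible linear maps of norm at most $1$. Exchanging the members of each pair gives an involutive duality. For $\Pi=\emptyset$ we recover the category of \cite{Slavnov}.

\section{Completion and tensor product}
Tensor products, exponentials and the cone of measures are all specified by their duals. We construct them in one step.

\subsection{Presentations}
Consider a set $G$ with a Dynkin cone $G^*$ of functions on it, normed by the supremum. Suppose that for each $\Omega\in\Pi$ we are given a set of maps $\gamma:|\Gamma|\to G$, called \emph{basic probes}, which includes all elements of $G$.

A family $\Phi$ in $G^*$ is \emph{regular} if $\Phi(\gamma)\in\Omega$ for all basic probes $\gamma$. A \emph{regular path} is a family in the context $\rho$ that is regular for all poles. We call these data a \emph{presentation} if all elements of $G^*$ are regular and $G^*$ contains the pointwise integrals of its regular paths.

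A $\Pi$-cone $A$ will be regarded as the presentation formed by the set $\Ba A$, the probes with values in it, and the cone $A^*$. Its regular families are the probes of $A^*$.

For presentations $G_1,\dots,G_n$, let $\Mul(G_1,\dots,G_n)$ consist of the bounded functions $F:G_1\times\dots\times G_n\to\R_+$ such that
\begin{itemize}
\item as a function of the $i$-th variable, the others being fixed, $F$ lies in $G_i^*$;
\item $F(\gamma_1,\dots,\gamma_n)\in\Omega$ for all basic probes $\gamma_i$.
\end{itemize}
For $\Pi$-cones, the formula $F(\vec x,\phi)=\langle\phi,f(\vec x)\rangle$ identifies $\Mul(A_1,\dots,A_n,B^*)$ with the normed cone of admissible maps $A_1\times\dots\times A_n\to B$.

\begin{Nb}\label{box}
The product set, the tuples of basic probes and the cone $\Mul(G_1,\dots,G_n)$ form a presentation $G_1\boxtimes\dots\boxtimes G_n$. For any list $\vec H$ of presentations,
$$\Mul(G_1\boxtimes\dots\boxtimes G_n,\vec H)=\Mul(G_1,\dots,G_n,\vec H).$$
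\end{Nb}
\pf $\Mul(\vec G)$ is a Dynkin cone because all $G_i^*$ and all $\Omega(\Gamma)$ are. Let $\Phi$ be a regular path in it. Since elements are basic probes, fixing all variables but the $i$-th gives a regular path in $G_i^*$. So $\int\Phi\,d\mu$ satisfies the first condition, and it satisfies the second by (P4). The equality also follows from the fact that elements are basic probes. \eop

\subsection{Completing presentations}
The next theorem extends the completion of \cite{Slavnov} by adding weak integrals, which are used as in \cite{Geoffroy,EG}.

\begin{Th}\label{completion}
For each presentation $G$ there are a $\Pi$-cone $\overline G$ and a map $e:G\to\Ba\overline G$ with the following properties.
\begin{enumerate}[(a)]
\item The dual of $\overline G$ is $G^*$, the probes of the dual are the regular families, and $\langle q,e(g)\rangle=q(g)$.
\item For any list $\vec H$, composition with $e$ is a linear, norm-preserving bijection $\Mul(\overline G,\vec H)\to\Mul(G,\vec H)$.
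\end{enumerate}
\end{Th}
\pf Let $\widetilde G$ be the cone of bounded linear functionals $G^*\to\R_+$, with the dual norm, and let $e(g)$ be evaluation at $g$. Call a family $\alpha$ in $\widetilde G$ \emph{good} if $\alpha(\Phi)\in\Omega$ for all regular $\Phi$. A \emph{good path} is a family in the context $\rho$ that is good for all poles. It has pointwise integrals in $\widetilde G$, because elements of $G^*$ are regular.

Call a subset of $\widetilde G$ \emph{closed} if it is a Dynkin cone of functions on $\Ba G^*$ and contains the integrals of all good paths with values in it. Let $\overline G$ be the least closed subset containing $e(G)$.

We claim that each $t\in\overline G$ has three properties:
\begin{enumerate}[(1)]
\item $t$ is good for every pole;
\item $t$ preserves pointwise limits of bounded increasing sequences;
\item $t(\int\Phi\,d\nu)=\int t(\Phi)\,d\nu$ for every regular path $\Phi$ and measure $\nu$.
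\end{enumerate}
These hold on $e(G)$ and are preserved by linear combinations. For an increasing limit, (1) holds since $\Omega$ consists of Dynkin cones, (2) by exchanging suprema, and (3) by monotone convergence. For the integral of a good path $\alpha$, (1) follows from (P4) and (2) from monotone convergence. Property (3) is then Fubini's theorem for the Borel function $\alpha(\Phi)\in\Omega(\rho,\rho)$. So the three properties define a closed set, which proves the claim.

The cone $\overline G$ satisfies the axioms of a coherent cone by construction. For $G^*$, the order and the norm are already detected by $e(G)$, and weak limits exist by (2).

Take as probes the good families in $\overline G$ and the regular families in $G^*$. For basic $\gamma$ the family $e\circ\gamma$ is good, so a family orthogonal to all probes of $\overline G$ is regular. Elements of $\overline G$ are probes by (1). Integrals exist in $\overline G$ by closedness, and in $G^*$ by (3). This proves (a).

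By (a), the map in (b) is well defined, injective and norm-preserving. Given $F\in\Mul(G,\vec H)$, put
$$F'(t,\vec h)=t\bigl(F(.,\vec h)\bigr),\qquad t\in\widetilde G.$$
For basic probes $\vec\eta$ of $\vec H$, the family $F(.,\vec\eta)$ is regular. Hence $F'(\alpha,\vec\eta)\in\Omega$ for every good $\alpha$.

Now fix all $h_k$ with $k\ne j$, and let $Lt$ be the function $h_j\mapsto F'(t,\vec h)$. The set of $t$ with $Lt\in H_j^*$ contains $e(G)$. It is closed, because $H_j^*$ is a Dynkin cone and $L$ sends good paths in this set to regular paths. So it contains $\overline G$, and $F'\in\Mul(\overline G,\vec H)$. \eop

\subsection{Tensor product}
Define $A\otimes B=\overline{A\boxtimes B}$ and $A\multimap B=(A\otimes B^*)^*$. Let ${\bf 1}$ be the completion of the empty $\boxtimes$-product.

\begin{LE}\label{star}
$\CC_\Pi$ is $*$-autonomous.
\end{LE}
\pf Theorem \ref{completion} and Note \ref{box} give natural isometries
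$$\Mul(A\otimes B,\vec H)\cong\Mul(A,B,\vec H),\qquad\Mul({\bf 1},\vec H)\cong\Mul(\vec H).$$
So admissible maps out of an iterated tensor product, however bracketed, correspond to admissible multilinear maps. This provides associativity, unit and symmetry isomorphisms. Their coherence diagrams commute because they commute on pure tensors. Finally, both $Hom(A\otimes B,C^*)$ and $Hom(A,(B\otimes C)^*)$ are naturally identified with the unit ball of $\Mul(A,B,C)$. \eop

Both units have the underlying cone $\R_+$. The probes of $\bot$ are the members of $\Omega$. The probes of ${\bf 1}$ are the families $m$ such that $m(s)f(s')\in\Omega$ for all $f\in\Omega$. Thus ${\bf 1}\cong\bot$ iff every pole in $\Pi$ is closed under products of functions in disjoint variables. The Borel pole has this property.

\subsection{Additive structure}
Give $A\times B$ the maximum norm and $A^*\times B^*$ the sum norm. On both sides, let the probes be the pairs of probes with a common context. Testing against pairs with one zero component shows that each of these two sets is the orthogonal of the other. The remaining axioms hold componentwise.

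We get a categorical product, and by duality a coproduct $\oplus$. The zero cone ${\bf 0}$ is terminal and initial. The unit ball of ${\bf 1}\times{\bf 1}$ has a greatest element and that of ${\bf 1}\oplus{\bf 1}$ does not, so the two additives are distinct.

\section{Exponentials}
\subsection{Analytic maps}
As in \cite{Slavnov,EG}, nonlinear maps are power series with positive multilinear coefficients. An \emph{analytic map} from $A$ to $B$ is a bounded function $f:\Ba A\to B$ of the form
$$f(x)=\sum_{n\ge0}f_n(x^n),$$
where each $f_n$ is a symmetric admissible $n$-linear map. Its norm is $\sup_{x\in\Ba A}\|f(x)\|$.

For $n\geq 1$, $x_1,\dots,x_n\in\Ba A$ and $t\in[0,1]^n$ we have, in multi-index notation,
\begin{equation}\label{expand}
f\Bigl(\frac1n\sum_i t_ix_i\Bigr)=\sum_{k\in{\bf N}^n}t^k\,\frac{|k|!}{k!\,n^{|k|}}\,f_{|k|}(x_1^{k_1},\dots,x_n^{k_n}).
\end{equation}
Put $c_n=n!/n^n$ and $c_0=1$. The coefficient of $t_1\cdots t_n$ in (\ref{expand}) is $c_nf_n(\vec x)$. So $f$ determines its coefficients. Moreover, if $\bar x$ is the mean of the $x_i$, then
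\begin{equation}\label{polar}
c_nf_n(\vec x)\le f_n(\bar x^n),\qquad\mbox{hence}\qquad c_n\|f_n\|\le\|f\|.
\end{equation}

\begin{LE}\label{sums}
A series of analytic maps with uniformly bounded partial sums has an analytic sum, whose coefficients are computed termwise. If $f$, $g$ are analytic and $\|f\|\le1$, then $g\circ f$ is analytic.
\end{LE}
\pf By (\ref{polar}), the partial sums of the $n$-th coefficients are bounded. They converge in the Dynkin cone $\Mul(A,\dots,A,B^*)$. All terms are positive, so the two summations can be exchanged.

Each $g_m$ preserves limits in each variable. Hence $g(f(x))$ is the sum of the countably many maps $g_m(f_{k_1}(x^{k_1}),\dots,f_{k_m}(x^{k_m}))$. Each of them is analytic, as is seen by symmetrizing, and their partial sums are bounded by $\|g\|$. \eop

Thus $\Pi$-cones and analytic maps of norm at most $1$ form a category ${\bf An}_\Pi$. It has the same finite products as $\CC_\Pi$. An admissible multilinear map is analytic on the product of its domains.

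\subsection{Power series space}
We define a presentation $EA$. Its elements are symbols $x^!$ and $[x_1,\dots,x_n]$, where $n\ge0$ and $x,x_i\in\Ba A$. Its basic probes are the elements and the tuples $[\alpha_1,\dots,\alpha_n]$ of probes in $\Ba A$. The cone $(EA)^*$ consists of the analytic maps $q$ from $A$ to $\bot$, acting by
$$x^!\mapsto q(x),\qquad[x_1,\dots,x_n]\mapsto c_nq_n(x_1,\dots,x_n).$$
By (\ref{polar}), the supremum of this function is $\|q\|$.

A family $\Phi$ is regular iff $\Phi_n(\vec\alpha)\in\Omega$ for all $n$ and all probes $\vec\alpha$, since the condition at $x^!$ then follows by summation. Nonnegative differences, increasing limits and integrals of regular paths can be taken coefficientwise in $\Mul(A,\dots,A)$, by Lemma \ref{sums} and Tonelli's theorem. So $EA$ is a presentation.

Put $!A=\overline{EA}$ and $A\Rightarrow B={!A}\multimap B$. We write $x^!$ also for $e(x^!)$.

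\begin{LE}\label{arrow}
The formula $f(x)=L(x^!)$ identifies $A\Rightarrow B$ with the normed cone of analytic maps from $A$ to $B$. A family $\Phi$ in this cone is a probe iff
\begin{equation}\label{probe}
\langle\beta,\Phi_n(\alpha_1,\dots,\alpha_n)\rangle\in\Omega
\end{equation}
for all $n$, all probes $\alpha_i$ of $A$ and all probes $\beta$ of $B^*$. The maps
$$d_n:(f,x_1,\dots,x_n)\mapsto f_n(x_1,\dots,x_n)$$
are admissible.
\end{LE}
\pf By Theorem \ref{completion}, the cone in question is $\Mul(EA,B^*)$. The condition on its second variable makes a member $F$ a bounded map $EA\to B$. Write its values as $f(x)$ and $c_nf_n(\vec x)$. The condition on the first variable says that each $\phi\circ f$ is analytic with coefficients $\phi\circ f_n$. The condition on probes says that each $f_n$ preserves probes. Together these mean that $f$ is analytic with coefficients $f_n$. The norms agree by (\ref{polar}).

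By the definition of $\otimes$, a family $\Phi$ is a probe iff $\beta\circ\Phi$ is a probe of $(!A)^*$ for each probe $\beta$ of $B^*$. The latter means that $\beta\circ\Phi$ is regular, which is (\ref{probe}).

The identity of $!A$ corresponds to the analytic map $p(x)=x^!$, and $f_n=L\circ p_n$. So $d_n$ is the composite of $p_n$ with evaluation. \eop

\subsection{Exponential isomorphism}
\begin{LE}\label{seely}
There are isomorphisms $!{\bf 0}\cong{\bf 1}$ and $!(A\times B)\cong{!A}\otimes{!B}$, the latter sending $(x,y)^!$ to $x^!\otimes y^!$.
\end{LE}
\pf Analytic maps from ${\bf 0}$ to $C$ are just elements of $C$. This gives the first isomorphism.

The map $(x,y)\mapsto x^!\otimes y^!$ is analytic by Lemma \ref{sums}, and has norm at most $1$. So it defines a morphism from $!(A\times B)$ to ${!A}\otimes{!B}$.

For the inverse, let $Q=(!(A\times B))^*$, and for $q\in Q$ put
$$q_{mn}(\vec x,\vec y)=\binom{m+n}{m}q_{m+n}\bigl((x_1,0),\dots,(x_m,0),(0,y_1),\dots,(0,y_n)\bigr).$$
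This expression is admissible in $(q,\vec x,\vec y)$, and $q(x,y)=\sum q_{mn}(x^m,y^n)$. Define $F$ on $EA\times EB\times\Ba Q$ by
\begin{align*}
F(x^!,y^!,q)&=q(x,y),&F([\vec x],y^!,q)&=c_m\textstyle\sum_nq_{mn}(\vec x,y^n),\\
F([\vec x],[\vec y],q)&=c_mc_nq_{mn}(\vec x,\vec y),&F(x^!,[\vec y],q)&=c_n\textstyle\sum_mq_{mn}(x^m,\vec y).
\end{align*}
Inequality (\ref{polar}), applied to each group of variables, gives $F\le1$. By Lemma \ref{sums}, $F$ lies in $(EA)^*$ and $(EB)^*$ as a function of the first and the second variable respectively. Each of the four expressions is a bounded sum of admissible ones. This gives the condition on $q$ and the condition on probes.

So $F\in\Mul(EA,EB,Q)$. Theorem \ref{completion} turns $F$ into a morphism sending $x^!\otimes y^!$ to $(x,y)^!$. Morphisms out of our two objects are determined by their values on these elements, so the two morphisms are mutually inverse. \eop

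\subsection{The model}
\begin{Th}\label{model}
For every set $\Pi$ of poles, $\CC_\Pi$ is a model of full propositional linear logic with nondegenerate additives. The object $!A$ is the cofree commutative comonoid on $A$, and the Kleisli category is the cartesian closed category ${\bf An}_\Pi$.
\end{Th}
\pf By Lemma \ref{arrow}, $!$ is left adjoint to the inclusion $\CC_\Pi\to{\bf An}_\Pi$. By Lemma \ref{seely} it is strong symmetric monoidal, since all required diagrams commute on tensors of elements $x^!$. An adjunction of this kind between a cartesian and a $*$-autonomous category is a linear-nonlinear adjunction, and so models the exponentials \cite{Mellies}. In view of Section 3, only cofreeness remains. The averaging argument below is adapted from the case of PCS \cite{CEPT}; see \cite{GTW} for integrable cones.

The comultiplication, the counit and the dereliction $\mathrm{der}$ send $x^!$ to $x^!\otimes x^!$, $1$ and $x$ respectively. Let $(C,\Delta,\epsilon)$ be a commutative comonoid and $f:C\to A$ a morphism. Write $f^{(n)}:C\to A^{\otimes n}$ for the $n$-ary comultiplication followed by $f^{\otimes n}$.

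Each $q\in(!A)^*$ equals $\sum_n q_n\circ\mathrm{der}^{(n)}$, as is seen at the points $x^!$. So a comonoid morphism $g:C\to{!A}$ with $\mathrm{der}\circ g=f$ must satisfy
\begin{equation}\label{free}
\langle q,gz\rangle=\sum_n\langle q_n,f^{(n)}z\rangle.
\end{equation}
This gives uniqueness.

For existence, consider the admissible $N$-linear form on ${\bf 1}\times A$ given by
$$\bigl((\lambda_j,x_j)\bigr)_{j\le N}\mapsto\sum_{n\le N}N^{-n}\sum_{i_1,\dots,i_n\ \mathrm{distinct}}q_n(x_{i_1},\dots,x_{i_n})\prod_{j\notin\{i_1,\dots,i_n\}}\lambda_j.$$
On unit balls it is at most $q(\bar x)\le\|q\|$. Pairing it with $(\epsilon,f)^{(N)}z$ gives
$$\sum_{n\le N}\frac{N!}{(N-n)!\,N^n}\langle q_n,f^{(n)}z\rangle\le\|q\|\,\|z\|.$$
Letting $N\to\infty$, we see that the right side of (\ref{free}) is at most $\|q\|\,\|z\|$. So $g=\sum p_n\circ f^{(n)}$ is a morphism satisfying (\ref{free}).

Taking $q$ linear or constant shows that $\mathrm{der}\circ g=f$ and that $g$ preserves counits. Let $F\in({!A}\otimes{!A})^*$ and $F_{mn}=F\circ(p_m\otimes p_n)$, so that $F(x^!\otimes x^!)=\sum F_{mn}(x^{m+n})$. The tensors $f^{(k)}z$ are symmetric, so $F$ takes the value $\sum\langle F_{mn},f^{(m+n)}z\rangle$ at the comultiplication of $gz$. By coassociativity it takes the same value at $(g\otimes g)\Delta z$. Thus $g$ is a comonoid morphism. \eop

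\section{Examples}
\subsection{Probabilistic coherence spaces and operators}
Call a coherent cone \emph{saturated} if each member of the pair contains all bounded linear functionals on the other member that preserve limits of increasing sequences. Finite-dimensional coherent cones and PCS are saturated. So is the pair of positive trace-class and positive bounded operators on a separable Hilbert space, considered in \cite{Slavnov}.

For saturated $A$, let the probes of $A^*$ be the families orthogonal to all elements of $A$, and let the probes of $A$ be the families orthogonal to these. Integrals of paths exist by saturation and monotone convergence. So $A$ becomes a $\Pi$-cone.

\begin{Nb}\label{pcs}
In this way saturated coherent cones, and in particular PCS, form a full subcategory of $\CC_\Pi$. On PCS, the operation $\Rightarrow$ agrees with that of \cite{DE}.
\end{Nb}
\pf Let $f$ be a bounded, separately adjointable multilinear map between saturated cones. For a probe $\beta$ and elements $x_i$, we have $\langle\beta,f(x_1,\dots,x_n)\rangle\in\Omega$. Viewed as a functional of $x_1$, this expression is a family in $A_1^*$ orthogonal to all elements, hence a probe. So $x_1$ can be replaced by any probe. Repeating this for each variable shows that $f$ is admissible. In particular, the embedding is full.

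Now let $A$, $B$ be PCS. Admissible multilinear maps between them are exactly the bounded maps given by nonnegative matrices. With (\ref{polar}), this shows that $A\Rightarrow B$ consists of the bounded power series with nonnegative coefficients, as in \cite{DE}. Its dual contains the coordinate functionals, by Lemma \ref{arrow}. So it contains the PCS dual by completeness, and is contained in it by saturation.

It remains to compare probes. By summation, a family in the dual of a PCS is a probe iff its coordinates lie in $\Omega$. Hence a family in a PCS is a probe iff its coordinates are probes of ${\bf 1}$. By summation and the replacement argument above, it suffices to test (\ref{probe}) with basis vectors in place of the $\alpha_i$. This gives the same criterion for $A\Rightarrow B$. \eop

\subsection{Measures and kernels}
From now on $\Pi$ is nonempty.

Regard $\R$ as a presentation. Its basic probes are the elements and the identity map in the context $\rho$, and $\R^*$ is the cone of bounded nonnegative Borel functions. By (P2) and (P4), the regular families in a context $\Gamma$ are the members of $\Omega(\Gamma,\rho)$. The axioms of a presentation follow from Note \ref{borel} and Fubini's theorem.

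Put $\M=\overline\R$. Its elements preserve increasing limits, so they are measures. All measures occur, being integrals of the path $r\mapsto\delta_r$. By orthogonality,
\begin{equation}\label{int}
\int f(s,r)\,\alpha(s')(dr)\in\Omega\quad\mbox{for all }f\in\Omega(\Gamma,\rho)\mbox{ and all probes }\alpha\mbox{ of }\M.
\end{equation}
Members of $\Mul(\R,A^*)$ are just paths in $A$. So, by Theorem \ref{completion}, the admissible linear maps $\M\to A$ are the maps $\mu\mapsto\int\alpha\,d\mu$ for paths $\alpha$.

\begin{Nb}
If $\mathcal F$ consists of all Borel functions, then the morphisms $\M^{\otimes m}\to\M^{\otimes n}$ are exactly the substochastic kernels from $\R^m$ to $\R^n$.
\end{Nb}
\pf By Theorem \ref{completion}, $\M^{\otimes n}$ is the completion of $\R\boxtimes\dots\boxtimes\R$. Its dual consists of the bounded nonnegative Borel functions on $\R^n$, with probes $\Omega(\Gamma,\rho^n)$. Its elements are measures on $\R^n$. All measures occur, because $r\mapsto\delta_{h(r)}$ is a path for each Borel $h:\R\to\R^n$.

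A morphism $L$ is determined by the kernel $r\mapsto L\delta_r$. Conversely, a substochastic kernel has the form $k(r)=w(r)\int_0^1\delta_{h(r,u)}du$ with $w$, $h$ Borel \cite[Lemma 3.22]{Kallenberg}. By (P2), (P4) and Note \ref{borel}, it belongs to $\Mul(\R,\dots,\R,(\M^{\otimes n})^*)$. \eop

\section{Interpretation of probabilistic PCF}
The language PPCF \cite{EPT} is the call-by-name simply typed $\lambda$-calculus over a ground type $\real$, with fixed points $\mathsf YM$ at all types. It has the following constructs, all of whose arguments and results have ground type:
$$\underline r\ \ (r\in\R),\quad\underline h(M_1,\dots,M_n)\ \ (h\in\mathcal F),\quad\mathsf{sample},\quad\mathsf{ifz}(L,M,N),\quad\mathsf{let}(x,M,N).$$
Here $\mathsf{sample}$ draws a number uniformly from $[0,1]$, and $\mathsf{ifz}$ tests for zero. The construct $\mathsf{let}$ evaluates $M$ once and substitutes the resulting numeral for $x$ in $N$. We extend $\mathsf{ifz}$ and $\mathsf{let}$ pointwise to results of higher type, and put $\mathsf{loop}=\mathsf Y(\lambda x.x)$. In \cite{EPT} the set $\mathcal F$ is countable. This makes no difference, since a term mentions only finitely many primitives.

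The operational semantics assigns to each closed $M:\real$ a subprobability distribution $\mathrm{Res}(M)$ of results. Terms are \emph{observationally equivalent}, written $M\simeq N$, if $\mathrm{Res}(C[M])=\mathrm{Res}(C[N])$ for all closing program contexts $C$ of ground type.

Put $\sem\real=\M$ and $\sem{\sigma\to\tau}=\sem\sigma\Rightarrow\sem\tau$. We interpret terms in ${\bf An}_\Pi$ by the clauses of \cite{EPT}. A numeral denotes a Dirac measure, and $\mathsf{sample}$ denotes Lebesgue measure on $[0,1]$. The other constructs denote the maps
\begin{align*}
\underline h&:\ \vec\mu\mapsto h_*(\mu_1\otimes\dots\otimes\mu_n),&
\mathsf{ifz}&:\ (\mu,\nu,\nu')\mapsto\mu(\{0\})\nu+\mu(\R\setminus\{0\})\nu',\\
\mathsf Y&:\ f\mapsto\lim_kf^k(0),&
\mathsf{let}&:\ (\mu,f)\mapsto\textstyle\int f(\delta_r)\mu(dr).
\end{align*}

\begin{Nb}
These four maps are morphisms of ${\bf An}_\Pi$.
\end{Nb}
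\pf The norm bounds are clear. For probes $\beta$ of $\M^*$ and $\alpha$ of $\M$, the functions $\beta(s)(h(r_1,\dots,r_n))$ and $1_U(r)\langle\beta,\alpha\rangle$ lie in $\Omega$. Integrating out the real variables by (\ref{int}), we see that $\underline h$ and $(\mu,\nu)\mapsto\mu(U)\nu$ preserve probes. They are separately adjointable, hence admissible.

The map $r\mapsto\delta_r^!$ is a path in $!\M$. Indeed, for regular $\Phi$, the function $\sum_n\Phi(s)_n(\delta_r,\dots,\delta_r)$ of $(s,r)$ lies in $\Omega$ by (P2) and summation. This path gives a morphism $\M\to{!\M}$, and $\mathsf{let}$ is its composite with evaluation.

Analytic maps are monotone and preserve limits of increasing sequences, because their coefficients do so. Apply this to the endomorphism $Z(u)=\lambda f.f(uf)$ of $(A\Rightarrow A)\Rightarrow A$. The sequence $Z^k(0)$ increases in the unit ball, and its limit is $\mathsf Y$. \eop

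\begin{Th}\label{adequacy}
For closed $M:\real$ we have $\sem M=\mathrm{Res}(M)$. Consequently, for terms of any type, $\sem M=\sem N$ implies $M\simeq N$.
\end{Th}
\pf The adequacy theorem of \cite{EPT} states the same equality for the interpretation, by the same clauses, in the category ${\bf Cstab}_m$ of measurable cones.

Relate the unit balls of the two interpretations of each type as follows. At $\real$ take equality of measures. Let two functions be related if they send related arguments to related results. In both models, zero and limits of increasing sequences of functions are computed pointwise. So each relation contains $(0,0)$ and is closed under increasing limits.

By induction on terms, the two denotations of a term in related environments are related. The case of $\mathsf Y$ uses the closure just noted. For the ground constructs, the same formula is applied to the same measures. This proves the first claim, and the second follows by compositionality. \eop

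\section{Full abstraction}
Fix a set of cardinality $\beth_\omega$ that contains $\R$. Let $\Pi_{\rm all}$ be the set of all poles whose sorts are natural numbers and whose values lie in this set. Any pole with countably many sorts, each having at most $\beth_\omega$ values, belongs to $\Pi_{\rm all}$ after renaming. Throughout this section $\Pi=\Pi_{\rm all}$.

\subsection{Approximable elements}
An element of $\sem\sigma$ is \emph{definable} if it is the denotation of a closed term. Call $x\in\sem\sigma$ \emph{approximable} if $\langle\phi,x\rangle=\langle\psi,x\rangle$ whenever $\phi,\psi\in\sem\sigma^*$ agree on all definable elements. Equivalently, $x$ lies in the weak closure of their real linear span.

Approximable elements are closed under sums, scalar multiples, differences and limits. Every measure is approximable, since Dirac measures are definable.

We have $\sem{\mathsf{loop}}=0$, and $\mathsf{ifz}(\mathsf{sample}\le\underline a,N,M)$ denotes $a\sem M+(1-a)\sem N$ for $a\in[0,1]$. So, for each $t\in[0,1]^n$, the expression $\frac1n\sum t_ix_i$ is given by a term in the variables $x_i$.

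\begin{LE}\label{identity}
Two analytic maps on $\sem\sigma$ that agree on definable elements agree on all approximable elements of the unit ball.
\end{LE}
\pf Composing with a functional, we may assume that the maps $q$, $q'$ take values in $\bot$. For definable $x_i$, they agree at all points $\frac1n\sum t_ix_i$. Comparing coefficients in (\ref{expand}) gives $q_n(\vec x)=q'_n(\vec x)$. In each variable, both sides are elements of $\sem\sigma^*$. So the $x_i$ can be replaced, one at a time, by approximable elements. Also $q_0=q(0)=q'(0)=q_0'$. Now sum over $n$. \eop

\begin{LE}\label{terms}
If the free variables of a term are given approximable values of norm at most $1$, then its value is approximable.
\end{LE}
\pf After abstracting the variables, it suffices to show that $f(x)$ is approximable when $f\in\sem{\sigma\to\tau}$ and $x\in\Ba\sem\sigma$ are. Let $\phi,\psi\in\sem\tau^*$ agree on definable elements. For definable $g$, Lemma \ref{identity} applied to $\phi\circ g$ and $\psi\circ g$ gives $\langle\phi,g(x)\rangle=\langle\psi,g(x)\rangle$. So the functionals $x^!\otimes\phi$ and $x^!\otimes\psi$ agree on definable elements, and hence at $f$. \eop

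By currying, we regard an admissible map $\sem{\sigma_1}\times\dots\times\sem{\sigma_n}\to\sem\tau$ as an element of $\sem{\sigma_1\to\dots\to\sigma_n\to\tau}$. When such a map is substituted in a term below, it is first rescaled into the unit ball. In every case this changes the result only by a positive factor.

\begin{LE}\label{coeff}
The maps $d_n\in\sem{(\sigma\to\tau)\to\sigma\to\dots\to\sigma\to\tau}$ are approximable.
\end{LE}
\pf The map $d_0$ is defined by $\lambda f.f\,\mathsf{loop}$. For $n\geq1$ and $t\in[0,1]^n$, the element $D(t)=\lambda f\vec x.f(\frac1n\sum t_ix_i)$ is definable. Formula (\ref{expand}) gives, at every argument,
$$D(t)=\sum_kt^kD_k,$$
where $D_k$ is a multiple of $\lambda f\vec x.d_{|k|}(f,x_1^{k_1},\dots,x_n^{k_n})$. The partial sums have norm at most $1$, so the series converges to $D(t)$ weakly.

If $\phi$ and $\psi$ agree on definable elements, then $\sum t^k\langle\phi,D_k\rangle=\sum t^k\langle\psi,D_k\rangle$ on $[0,1]^n$. Hence they agree on $D_{(1,\dots,1)}=c_nd_n$. \eop

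\subsection{Approximability as a pole}
We now use the finished model to describe one particular pole $\Theta$. Its sorts are $\rho$ and, for each type $\sigma$, a \emph{positive} sort $\sigma^+$ and a \emph{negative} sort $\sigma^-$. We attach to them the presentations $\R$, $\sem\sigma$ and $\sem\sigma^*$ respectively. The values of a sort are the elements of its presentation. Thus for each context we have a Dynkin cone $\Mul(\Gamma)$ of functions on $|\Gamma|$.

Suppose that $\Gamma$ has exactly one negative entry $\tau^-$. Let $\sigma_1,\dots,\sigma_n$ be the types of the other entries, where $\rho$ has type $\real$. By Theorem \ref{completion}, each $F\in\Mul(\Gamma)$ extends uniquely, by integration in the variables of sort $\rho$, to an admissible map
$$\widehat F\in\sem{\sigma_1\to\dots\to\sigma_n\to\tau}.$$
The assignment $F\mapsto\widehat F$ is linear, and preserves norms and increasing limits. Put
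$$\Theta(\Gamma)=\begin{cases}
\Mul(\Gamma)&\mbox{if $\Gamma$ has no negative entry,}\\
\{F\in\Mul(\Gamma)\mid\widehat F\mbox{ is approximable}\}&\mbox{if it has exactly one,}\\
\{0\}&\mbox{if it has more than one.}
\end{cases}$$

\begin{LE}
$\Theta$ is a pole and, up to renaming, belongs to $\Pi_{\rm all}$.
\end{LE}
\pf First we check the axioms for the cones $\Mul(\Gamma)$. Axiom (P1) is clear. A bounded function $F$ lies in $\Mul(\Gamma,\rho^n)$ iff it satisfies the one-variable conditions for the entries of $\Gamma$ and $F(\vec\gamma,r_1,\dots,r_n)\in\Omega$ for all $\Omega\in\Pi$ and all basic probes $\vec\gamma$. So (P2), (P3) and Borel measurability are inherited from the poles $\Omega$. For $n=1$, the map $r\mapsto F(.,r)$ is a regular path, and its integrals lie in $\Mul(\Gamma)$ by Note \ref{box}.

None of the axioms changes the number of negative entries. So it remains to treat contexts with exactly one. There $\Theta(\Gamma)$ is a Dynkin cone, by the properties of $F\mapsto\widehat F$. A permutation of arguments is given by a term. The operations in (P2), (P3) and (P4) send $\widehat F$ respectively to
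\begin{gather*}
\lambda\vec x\vec y.\,\mathsf{let}\bigl(r_1,y_1,\dots\mathsf{let}(r_m,y_m,\widehat F\,\vec x\,h_1(\vec r)\cdots h_n(\vec r))\dots\bigr),\\
\lambda\vec xy.\,\mathsf{ifz}(y,\widehat F\,\vec x,\mathsf{loop}),\qquad\qquad\lambda\vec x.\,\widehat F\,\vec x\,\mu.
\end{gather*}
Indeed, these have the right values when the arguments of sort $\rho$ are Dirac measures, and their other values are obtained by integration. They are approximable by Lemma \ref{terms}.

Finally, elements of $\sem{\sigma\to\tau}$ are functions $\Ba\sem\sigma\to\sem\tau$, and elements of $\sem\sigma^*$ are real functions on $\sem\sigma$. By induction, every sort has fewer than $\beth_\omega$ values. \eop

There is no circularity here. The set $\Pi_{\rm all}$ was fixed before the model was built, and we have only recognized one of its members. In particular, all objects already carry $\Theta$-probes.

The following simultaneous induction is modelled on Okada's completeness proof for phase semantics \cite{Okada}.

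\begin{LE}\label{generic}
For each type $\sigma$, the inclusions
$$i_\sigma:|\sigma^+|\to\sem\sigma,\qquad o_\sigma:|\sigma^-|\to\sem\sigma^*$$
are $\Theta$-probes.
\end{LE}
\pf All probes in this proof are $\Theta$-probes.

{\it Ground type.} The probes of $\M^*$ are the members of the cones $\Theta(\Gamma,\rho)$. The family $o_\real$ is the function $F(g,r)=g(r)$. Since $\widehat F=\lambda x.x$, it is a probe. Let $\beta$ be any probe of $\M^*$, given by $F\in\Theta(\Gamma,\rho)$. Then $\langle\beta,i_\real\rangle$ is the extension $F'\in\Mul(\Gamma,\real^+)$ of $F$. It vanishes if $F$ does, and $\widehat{F'}=\widehat F$ when these are defined. So $F'\in\Theta$, and $i_\real$ is a probe.

Now let $\theta=\sigma\to\tau$, and assume the claim for $\sigma$ and $\tau$.

{\it The family $o_\theta$.} Let $\Phi$ be a probe of $\sem\theta$ in a context $\Gamma$. We must show that $\langle o_\theta,\Phi\rangle\in\Theta(\Gamma,\theta^-)$. By (\ref{probe}) and the induction hypothesis,
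$$F_n=\langle o_\tau,\Phi_n(i_\sigma,\dots,i_\sigma)\rangle\in\Theta(\Gamma,(\sigma^+)^n,\tau^-).$$
If $\Gamma$ has a negative entry, then all $F_n$ vanish. Hence $\Phi=0$, and we are done.

Otherwise, consider the function on $|\Gamma|\times E\sem\sigma\times\Ba\sem\tau^*$ given by
$$(s,x^!,\phi)\mapsto F_n(s,x^n,\phi),\qquad(s,[x_1,\dots,x_n],\phi)\mapsto c_nF_n(s,\vec x,\phi),$$
and by $0$ on tuples of other lengths. Since $F_n$ is symmetric in $\vec x$, this function belongs to $\Mul(\Gamma,E\sem\sigma,\sem\tau^*)$. Recall that $\sem\theta^*={!\sem\sigma}\otimes\sem\tau^*$. So, by Theorem \ref{completion}, the function extends to some $H_n\in\Mul(\Gamma,\theta^-)$.

For each $s$, the element $H_n(s,.)$ of $\sem\theta$ is the homogeneous part of $\Phi(s)$ of degree $n$. Moreover,
$$\widehat{H_n}=\lambda\vec zx.\,\widehat{F_n}\,\vec z\,x\cdots x,$$
which is approximable by Lemma \ref{terms}. Thus $H_n\in\Theta$. The bounded function $\langle o_\theta,\Phi\rangle=\sum_nH_n$ therefore lies in $\Theta$ as well.

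{\it The family $i_\theta$.} We verify (\ref{probe}). Let $\alpha_1,\dots,\alpha_n$ be probes of $\sem\sigma$ in contexts $\Gamma_j$, and let $\beta$ be a probe of $\sem\tau^*$ in a context $\Delta$. We must show that
$$K(f,s_1,\dots,s_n,s)=\bigl\langle\beta(s),f_n(\alpha_1(s_1),\dots,\alpha_n(s_n))\bigr\rangle$$
lies in $\Theta(\theta^+,\Gamma_1,\dots,\Gamma_n,\Delta)$. By the induction hypothesis,
$$G_j=\langle o_\sigma,\alpha_j\rangle\in\Theta(\Gamma_j,\sigma^-),\qquad H=\langle\beta,i_\tau\rangle\in\Theta(\Delta,\tau^+).$$
If some $\Gamma_j$ has a negative entry, then $\alpha_j=0$. If $\Delta$ has more than one, then $\beta=0$. In both cases $K=0$.

Otherwise, extend $G_j$ and $H$ by integration to admissible maps. Then $K$ is obtained by substituting the $G_j$ in $d_n$, and the result in $H$. So $K\in\Mul(\theta^+,\Gamma_1,\dots,\Gamma_n,\Delta)$. If $\Delta$ has no negative entry, nothing more is required. If it has one, then
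$$\widehat K=\lambda f\vec z_1\dots\vec z_n\vec z.\ \widehat H\,\vec z\,\bigl(d_n\,f\,(\widehat{G_1}\vec z_1)\cdots(\widehat{G_n}\vec z_n)\bigr),$$
and this is approximable by Lemmas \ref{terms} and \ref{coeff}. \eop

\subsection{The main theorem}
\begin{Th}\label{fa}
In $\CC_{\Pi_{\rm all}}$, every element of every $\sem\sigma$ is approximable. The model is fully abstract for PPCF: for terms $M$, $N$ of the same type, in the same typing environment,
$$M\simeq N\quad\mbox{iff}\quad\sem M=\sem N.$$
\end{Th}
\pf An element $x\in\sem\sigma$ is a $\Theta$-probe, so by Lemma \ref{generic} it is orthogonal to $o_\sigma$. Thus $F=\langle o_\sigma,x\rangle\in\Theta(\sigma^-)$. Since $\widehat F=x$, the element $x$ is approximable.

One implication of full abstraction is Theorem \ref{adequacy}. For the other, we may abstract the free variables and assume that $M\simeq N$ are closed. We use induction on the type. The ground case is again Theorem \ref{adequacy}. At type $\sigma\to\tau$, we have $MP\simeq NP$ for all closed $P:\sigma$. By the induction hypothesis, $\sem M$ and $\sem N$ agree on definable elements. By Lemma \ref{identity} and the first claim, they agree everywhere. \eop

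\section{Comparison with stable and integrable maps}
Consider the terms
\begin{align*}
S&=\lambda x^{\real}k^{\real\to\real}.\ \mathsf{let}(z,kx,\underline0),\\
T&=\lambda c.\ \mathsf{let}\bigl(x,\mathsf{sample},\mathsf{let}(y,c(Sx),\ \mathsf{if}\ x=y\ \mathsf{then}\ \underline0\ \mathsf{else}\ \mathsf{loop})\bigr).
\end{align*}
Here $c$ has type $((\real\to\real)\to\real)\to\real$, and equality is expressed by two comparisons.

The function $Sx$ shows the number $x$ to its argument, but discards the answer. The term $T$ converges if $c$ recovers a random $x$ from $Sx$. So the random real acts as a private name, an idea we take from \cite{SSSW}.

Write $S_x=\sem S(\delta_x)$. In any model that follows the clauses of Section 6,
\begin{equation}\label{T}
S_x(k)=\|k(\delta_x)\|\,\delta_0,\qquad\sem T(c)=\Bigl(\int_0^1c(S_x)(\{x\})\,dx\Bigr)\delta_0.
\end{equation}

\subsection{A pole for privacy}
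A single, explicit pole is enough to prove the equivalence that we need.

\begin{LE}\label{private}
$T\simeq\lambda c.\mathsf{loop}$.
\end{LE}
\pf Define a pole $\Xi$ with three sorts: $\rho$, a sort $\eta$ of \emph{hidden} reals, and a sort $\upsilon$ whose values are the Borel subsets of $\R$. Write $\vec r$ and $\vec x$ for the variables of sorts $\rho$ and $\eta$.
\begin{itemize}
\item If $\upsilon$ does not occur in $\Gamma$, then $\Xi(\Gamma)$ consists of all bounded nonnegative Borel functions.
\item If $\upsilon$ occurs once, $\Xi(\Gamma)$ consists of the functions $k(\vec r,\vec x)(U)$, where $k$ is a uniformly bounded kernel and there is a uniformly bounded kernel $\nu$ with $k(\vec r,\vec x)\ll\nu(\vec r)$ for all $\vec r,\vec x$.
\item Otherwise $\Xi(\Gamma)=\{0\}$.
\end{itemize}
To verify the axioms we only need to provide dominating kernels. For sums and increasing limits, take a convergent series of positive multiples of the given ones. For differences and (P3), keep $\nu$. For (P2) and (P4), apply the same substitution or integration to $\nu$.

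We work in $\CC_{\Pi_{\rm all}}$, with $\Xi$-probes. The family $w(U)=1_U$ is a probe of $\M^*$, because $\delta_r(U)$ belongs to $\Xi(\upsilon,\rho)$.

We claim that $x\mapsto S_x$ is a probe in the context $\eta$. Each $S_x$ is linear, so by (\ref{probe}) we need
\begin{equation}\label{hidden}
\|\kappa(s)(\delta_x)\|\cdot\langle\beta(s'),\delta_0\rangle\in\Xi(\eta,\Gamma,\Delta)
\end{equation}
for all probes $\kappa:|\Gamma|\to(\M\Rightarrow\M)$ and $\beta:|\Delta|\to\M^*$. Apply (\ref{probe}) to $\kappa$, $w$ and the path $\delta$. After identifying real variables and summing, we find that $\kappa(s)(\delta_r)(U)$ belongs to $\Xi(\Gamma,\rho,\upsilon)$. If $\upsilon$ occurs in $\Gamma$, the first factor in (\ref{hidden}) is therefore zero. Otherwise it is a bounded Borel function of $(x,s)$. The second factor lies in $\Xi(\Delta)$, and multiplication by such a function does not affect domination. This proves the claim.

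Now let $c$ be any argument of $\sem T$. Its coefficients preserve probes, so $c_n(S_{x_1},\dots,S_{x_n})(U)$ belongs to $\Xi(\eta^n,\upsilon)$, where $c_n$ now denotes the $n$-th coefficient of $c$. Hence all these measures are dominated by one measure $\nu_n$. It follows that $c(S_x)(\{x\})=0$ unless $x$ is an atom of some $\nu_n$. There are only countably many such $x$, so $\sem T=0$ by (\ref{T}). Now apply Theorem \ref{adequacy}. \eop

\subsection{Failure of full abstraction}
Let ${\bf SCones}$ and ${\bf ACones}$ be the cartesian closed categories of integrable cones with stable and with analytic maps \cite{EG}. We use the following facts from \cite{EPT,EG} about these two categories and ${\bf Cstab}_m$. The clauses about integrals concern only integrable cones.
\begin{enumerate}[(a)]
\item The ground type is the cone of measures. Its measurable paths are the uniformly bounded kernels, and they are integrated setwise.
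\item Elements of function types are \emph{stable} maps on the unit ball. That is, they preserve suprema of increasing sequences, and their iterated finite differences of all orders are nonnegative. Evaluation at a point is linear, and preserves such suprema, measurable paths and integrals.
\item Every bounded linear map that preserves such suprema, measurable paths and integrals is an element of the corresponding function type.
\end{enumerate}

\begin{Th}\label{failure}
For every choice of $\mathcal F$, none of ${\bf Cstab}_m$, ${\bf SCones}$ and ${\bf ACones}$ is fully abstract for PPCF. Neither is $\CC_\Pi$ if ${\bf 1}\cong\bot$.
\end{Th}
\pf By Lemma \ref{private} and (\ref{T}), it is enough to find $c$ of norm at most $1$ with $c(S_x)=\delta_x$ for all $x$. For a bounded Borel function $g\geq0$, put $k_g(\mu)=(\int g\,d\mu)\,\delta_0$. Then $\|S_x(k_g)\|=g(x)$.

Consider first $\CC_\Pi$ with ${\bf 1}\cong\bot$. The map $g\mapsto k_g$ is admissible, since it comes from the composite $\M^*\otimes\M\to\bot\cong{\bf 1}\to\M$. So $(F,g)\mapsto\|d_1(F,k_g)\|$ is an admissible form of norm at most $1$. It defines a morphism $c$ into $\M^{**}=\M$, and $c(S_x)=\delta_x$.

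In the other three categories we construct the same derivative by hand. Each $k_g$ lies in $\sem{\real\to\real}$ by (c), and $g\mapsto k_g$ is linear and preserves increasing limits. For $F\in\sem{(\real\to\real)\to\real}$ and Borel $g,g'\geq0$ with $g+g'\le1$, put
$$D(g)=\|F(k_g)\|-\|F(0)\|,\qquad D(g,g')=D(g+g')-D(g)-D(g').$$
The norm of measures is additive, so by (b) both quantities are nonnegative. Hence $2^jD(2^{-j}g)$ decreases to a limit $\ell_F(g)\le D(g)$.

Nonnegativity of third differences says that $D(g,g')$ is superadditive in each argument. So $D(2^{-j}g,2^{-j}g')\le4^{-j}D(g,g')$, and therefore $\ell_F$ is additive. If Borel sets $U_n$ decrease to $\emptyset$, then
$$\ell_F(1_{U_n})\le D(1_{U_n})\le D(1)-D(1-1_{U_n})\to0.$$
Thus $c(F)(U)=\ell_F(1_U)$ defines a measure.

The map $c$ is linear, and $\|c(F)\|\le\|F(k_1)\|\le\|F\|$. If $F_n$ increases to $F$, then the first inequality, applied to $F-F_n$, shows that $c(F_n)$ increases to $c(F)$. The number $c(F)(U)$ is a limit of linear combinations of evaluations of $F$, and these combinations lie between $0$ and $\|F\|$. So $c$ preserves measurable paths and, by dominated convergence, integrals. By (c), it belongs to the model. For $F=S_x$ we have $D(g)=g(x)$, so $c(S_x)=\delta_x$. \eop

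\noindent{\bf Remark} The functional $c$ is an instance of double negation elimination, a control operator which PPCF lacks. In $\CC_{\Pi_{\rm all}}$ we still have $(\M\multimap\bot)\multimap\bot\cong\M$. But $\Xi$ is not closed under products, so there is no nonzero map $\bot\to{\bf 1}$, and this isomorphism cannot be transported to the types of PPCF.

\section{Conclusion and further work}
Coherent cones with probes retain the structure found in \cite{Slavnov}: involutive negation, distinct additives and analytic exponentials, with no choice of bases. They also interpret sampling and recursion. For the set of all poles, equality of denotations is exactly observational equivalence, which is not the case in measurable or integrable cones.

Several questions remain. We do not know whether $\Pi_{\rm all}$ can be replaced by a small family of explicit poles such as $\Xi$. We have treated only the call-by-name language, and it would be natural to add call-by-value and recursive types. Finally, Theorem \ref{failure} raises the question of which extension of PPCF, if any, makes integrable cones fully abstract.

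\end{document}
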